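\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Strategy-proof lotteries with single-peaked and single-dipped agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A facility is to be placed on a line, and each agent is publicly known to be either single-peaked or single-dipped. \citet{AGV} described the deterministic strategy-proof rules when preferences are strict and the range is closed. We describe all strategy-proof rules, random or deterministic, on any Borel set of locations. We impose no condition on the range, do not assume unanimity, and allow ties between the two sides of a peak or dip. Every such rule is the sum of a term that depends only on the peaks and a superposition of binary votes, and we determine exactly which of these sums are rules. Randomization gives more than lotteries over the known rules: with finitely many locations, every strategy-proof rule is a mixture of deterministic ones if and only if there is at most one single-peaked agent or there are at most three locations.
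\end{abstract}

\textit{JEL-Numbers:} D70, D71, D82.

\section{Introduction}

\subsubsection*{Motivation and main results}

A stadium or a railway station attracts some residents and repels others. If the possible sites lie along a line, the first group naturally has single-peaked preferences and the second single-dipped preferences. \citet{AGV}, henceforth AGV, study this problem when the planner knows the group of each agent and nothing else. Their main theorem describes the strategy-proof rules as two-step procedures: the peaks select one site or two neighboring sites, and a binary vote settles the rest. The theorem is confined to deterministic rules, to strict preferences, and to rules with a closed range.

We remove the first and third restrictions and relax the second. Theorem~\ref{main} characterizes all rules that assign lotteries to preference profiles and are strategy-proof in the sense of stochastic dominance. Under such a rule, the probability that the facility lands to the left of a given point is a sum of two terms. The first depends only on which peaks lie to the left of the point. The second runs over all pairs of sites on opposite sides of the point, and adds up the probability that a binary vote within the pair shifts from its right site to its left site. The theorem also gives a necessary and sufficient condition for these ingredients to produce a lottery at every profile.

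For deterministic rules we obtain the two-step structure of AGV and their equivalence between individual and group strategy-proofness, now with ties and with an arbitrary range (Corollary~\ref{det}). The proof does not use their theorem. Nor can the random rules be obtained by mixing the deterministic ones. Theorem~\ref{mix} shows that this fails as soon as there are two single-peaked agents and four sites, and that both numbers are sharp.

\subsubsection*{Related literature}

The deterministic rules are due to \citet{Moulin} and \citet{BJ} for single-peaked agents, and to \citet{BBM12} and \citet{Manjunath} for single-dipped agents. AGV unify these results, and \citet{Gallo} identifies the members of their family that are anonymous within each group. \citet{BBK} study set-valued choice with single-dipped agents.

The characterizations of random rules that we know on these domains assume unanimity or dependence on peaks alone. \citet{EPS} characterize the unanimous strategy-proof rules for single-peaked agents by means of fixed distributions, which act like Moulin's phantom voters. The measures $\beta_T$ below extend theirs. With finitely many alternatives, these rules are mixtures of deterministic ones \citep{PRSS14,PU}. The same holds for unanimous rules with single-dipped agents \citep{PRSS17}, although not on every domain \citep{GPS}. To our knowledge, Theorems~\ref{main} and~\ref{mix} are new even when all agents are single-peaked.

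The model for a result without unanimity is \citet{Gibbard}. He shows that, on the unrestricted domain, every strategy-proof random rule is a mixture of rules that involve one agent or two alternatives; see also the supporting size schemes of \citet{Barbera79}. We borrow Gibbard's idea of measuring the effect of a swap in one ranking and asking how it depends on the other rankings. The outcome here is different. Terms that involve a single agent are not needed, and the binary votes need not be rules by themselves, since one vote may move probability that another has supplied. Ties and infinite sets of alternatives also require further arguments.

\subsubsection*{Remainder}

Section~\ref{model} fixes the notation, Section~\ref{results} states the results, and Section~\ref{conclusion} discusses their limits. The Appendix contains the proofs.

\section{The model}\label{model}

The alternatives form a Borel set $X\subseteq\mathbb{R}$ with at least two elements.\footnote{Measurability is needed only to speak of lotteries. By Lemma 2 of AGV, a deterministic strategy-proof rule on their domain depends only on the preferences over its range. Since they assume this range to be closed, it can serve as our $X$.} An \emph{interval} is the intersection of $X$ with a real interval. We write $X_{<x}$, $X_{\le x}$, and so on, for the obvious intervals. A \emph{cut} is a nonempty proper subset $L$ of $X$ that contains every alternative to the left of any of its elements. Its complement is $\bar L$. Let $\Delta=\{(a,b)\in X^2:a<b\}$ be the set of \emph{pairs}. A pair \emph{straddles} $L$ if it belongs to $\Delta_L=L\times\bar L$. It is \emph{contiguous} if no alternative lies strictly between its elements.

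The finite set of agents $N$ is divided into $A$ and $D$, either of which may be empty. An \emph{index} with \emph{pivot} $p\in X$ is a function $\ell:X\to\mathbb{R}$ that is strictly decreasing on $X_{\le p}$ and strictly increasing on $X_{\ge p}$. The preference $R_i$ of an agent $i\in A$ is represented by $-\ell$ for some index $\ell$, and the pivot is her \emph{peak}. The preference of an agent $i\in D$ is represented by an index $\ell$, and the pivot is her \emph{dip}. Strict preference is denoted by $P_i$. Alternatives on opposite sides of the pivot may be tied. A \emph{contour interval} of $R_i$ is a set $I\subseteq X$ such that $\ell(x)<\ell(y)$ whenever $x\in I$ and $y\notin I$.

A \emph{block preference} with pivot $p$ is one that has a finite chain of contour intervals $\{p\}=I_0\subset\dots\subset I_k=X$ in which each $I_t\setminus I_{t-1}$ lies on one side of $p$. Block preferences are strict. Every finite chain of intervals consists of contour intervals of some block preference. We let $\RR_i$ be \emph{any} set of preferences of the type of agent $i$ that contains all block preferences, and we put $\RR=\prod_{i\in N}\RR_i$. Thus $\RR_i$ may consist of all preferences of that type, or of the strict ones only. For a profile $R\in\RR$ and a cut $L$, let $T(R,L)$ be the set of agents of $A$ whose peaks lie in $L$.

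A \emph{rule} $f$ assigns to each $R\in\RR$ a \emph{lottery} $f(R)$, that is, a Borel probability measure on $X$. It is \emph{strategy-proof} (SP) if, for all $i$, $R$, $R_i'$ and every contour interval $I$ of $R_i$,
\[
f(R)(I)\ge f(R_i',R_{-i})(I)\ \text{ if } i\in A,\qquad f(R)(I)\le f(R_i',R_{-i})(I)\ \text{ if } i\in D .
\]
In words, the truthful lottery stochastically dominates every other lottery the agent can obtain. The rule is \emph{onto} if each $x\in X$ receives probability one at some profile. It is \emph{deterministic} if each $f(R)$ is a point mass $\delta_x$, in which case we also write $f(R)=x$ and SP has its usual meaning. A deterministic rule is \emph{group strategy-proof} (GSP) if no coalition has a joint misreport that makes all its members strictly better off.

\section{Strategy-proof rules}\label{results}

\subsection*{Pairwise votes}

The main ingredient records, for each pair $(a,b)$, how much probability the agents shift from $b$ to $a$. There may be a continuum of pairs, so this is a measure.

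\begin{definition}\label{vote}
A \emph{pairwise vote} is a family $\varphi=(\varphi^R)_{R\in\RR}$ of Borel measures on $\Delta$, finite on each $\Delta_L$, such that:
\begin{itemize}
\item[(i)] for all $i$, $R$ and $R'=(R_i',R_{-i})$, we have $\varphi^R\ge\varphi^{R'}$ on $\{(a,b):a\,P_i\,b\}$ and $\varphi^R\le\varphi^{R'}$ on $\{(a,b):b\,P_i\,a\}$;
\item[(ii)] $\varphi^R$ vanishes on the pairs $(a,b)$ at which all agents strictly prefer $b$.
\end{itemize}
\end{definition}

Inequalities between measures on a set refer to all its Borel subsets. Condition (i) says that the vote within each single pair is strategy-proof. Apart from the resolution of ties, a pairwise vote is given by one measure for each coalition.

\begin{proposition}\label{coal}
For each pairwise vote there are measures $(\varphi_S)_{S\subseteq N}$ on $\Delta$, nondecreasing in $S$ and with $\varphi_\emptyset=0$, such that for all $R$ and $S$:
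\begin{itemize}
\item[(i)] $\varphi^R\ge\varphi_S$ on the pairs $(a,b)$ at which all agents of $S$ strictly prefer $a$;
\item[(ii)] $\varphi^R\le\varphi_S$ on the pairs $(a,b)$ at which all agents of $N\setminus S$ strictly prefer $b$.
\end{itemize}
\end{proposition}

At a strict profile, therefore, $\varphi^R=\varphi_S$ on the pairs whose left element is preferred exactly by the agents of $S$. Conversely, on a strict domain this equation turns any nondecreasing family with $\varphi_\emptyset=0$ and $\varphi_N(\Delta_L)<\infty$ for all $L$ into a pairwise vote. With ties there is the freedom familiar from binary choice \citep[see][]{BRR}: an agent who is indifferent within a pair may affect the vote through the rest of her report.

\begin{example}\label{ex}
Let $X=\{1,2,3,4\}$ and $A=\{i,j\}$. Let $\varphi^R$ put mass $1/2$ on $(2,3)$ if $2\,P_i\,3$, mass $1/2$ on $(2,4)$ if $2\,P_j\,4$, and mass $1/2$ on $(1,2)$ if $1\,P_i\,2$ or $1\,P_j\,2$. There is no other mass. This is a pairwise vote.
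\end{example}

\subsection*{Voting systems and feasibility}

A \emph{voting system} $(\gamma,\varphi)$ consists of a pairwise vote $\varphi$ and of real numbers $\gamma_T(L)$, one for each $T\subseteq A$ and each cut $L$, that are nondecreasing in $T$. The system prescribes the probabilities
\begin{equation}\label{form}
f(R)(L)=\gamma_{T(R,L)}(L)+\varphi^R(\Delta_L)\qquad\text{for all profiles $R$ and cuts $L$.}
\end{equation}
These numbers need not come from a lottery, because the votes may remove more probability from a site than is there. The next definition rules this out.

\begin{definition}\label{feas}
A voting system is \emph{feasible} if for each $T\subseteq A$ there is a probability measure $\beta_T$ on $X\cup\{-\infty,+\infty\}$ such that:
\begin{itemize}
\item[(F1)] $\beta_T(\{-\infty\}\cup L)=\gamma_T(L)+\varphi_T(\Delta_L)$ for each cut $L$;
\item[(F2)] $\beta_T(Y)\ge(\varphi_{T\cup D}-\varphi_T)(\{(a,b):b\in Y\})$ for each Borel set $Y\subseteq X$;
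\item[(F3)] $\beta_\emptyset(\{-\infty\})=\beta_A(\{+\infty\})=0$.
\end{itemize}
\end{definition}

One can think of $\beta_T$ as the outcome when the agents of $T$ pull to the left and everybody else pulls to the right. By (F2), the single-dipped agents can move out of a set only probability that $\beta_T$ has placed there. By (F3), no probability escapes from $X$. Feasibility involves only the finitely many coalitions, and not the profiles or the treatment of ties.

\subsection*{The characterization}

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] A rule is SP if and only if it satisfies \eqref{form} for some voting system.
\item[(b)] A voting system defines a rule through \eqref{form} if and only if it is feasible.
\end{itemize}
\end{theorem}

For finite $X$ the peak term can be absorbed into the votes.

\begin{corollary}\label{finite}
Let $X$ be finite. The SP rules are exactly the maps
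\begin{equation}\label{finform}
f(R)=c+\sum_{a<b}\varphi^R(a,b)\,(\delta_a-\delta_b),
\end{equation}
where $c$ is a lottery, $\varphi$ is a pairwise vote, and
\begin{equation}\label{finfeas}
c(x)+\sum_{b>x}\varphi_T(x,b)\ \ge\ \sum_{a<x}\varphi_{T\cup D}(a,x)\qquad\text{for all $x\in X$ and $T\subseteq A$.}
\end{equation}
\end{corollary}

Inequality \eqref{finfeas} is the only place where the two types of agents differ. A single-peaked agent who votes to move probability leftwards out of $x$ also votes to bring probability into $x$ from the right. A single-dipped agent need not do so.

\textbf{Example~\ref{ex} (continued).} Take $c=\frac12\delta_3+\frac12\delta_4$. An agent of $A$ who prefers $1$ to $2$ also prefers $2$ to $3$ and to $4$. So there is probability at least $1/2$ at site $2$ whenever the vote on $(1,2)$ calls for it, and \eqref{finform} is an SP rule. If a single-dipped agent could also trigger that vote alone, \eqref{finfeas} would fail for $x=2$ and $T=\emptyset$.

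Most of the votes disappear if every alternative can be chosen with certainty.

\begin{corollary}\label{onto}
If a rule satisfies \eqref{form} and is onto, then $\varphi_N$ is concentrated on contiguous pairs.
\end{corollary}

For an onto SP rule on a real interval we thus have $\varphi=0$. The single-dipped agents are then ignored, and \eqref{form} reduces to the formula of \citet{EPS}. Full support does not have this effect. On $X=[0,1]$, one may draw $z$ uniformly from $[0,1/2]$ and let all agents vote between $z$ and $z+1/2$.

\subsection*{Deterministic rules}

\begin{corollary}\label{det}
For a deterministic rule $f$, each of the following statements implies the others.
\begin{itemize}
\item[(i)] $f$ is SP.
\item[(ii)] $f$ is GSP.
\item[(iii)] There are a set $\mathcal G$ of pairs, no two of which straddle the same cut, an SP rule $h_e:\RR\to\{a,b\}$ for each $e=(a,b)\in\mathcal G$, and a family $\mathcal L(L)\subseteq 2^A$, closed under supersets, for each cut $L$ that no pair of $\mathcal G$ straddles, such that
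\[
f(R)\in L\iff
\begin{cases}
h_e(R)=a&\text{if $e=(a,b)\in\mathcal G$ straddles $L$,}\\
T(R,L)\in\mathcal L(L)&\text{if no pair of $\mathcal G$ straddles $L$.}
\end{cases}
\]
\end{itemize}
In that case, once the reports of $A$ are fixed, the possible outcomes form a singleton or a pair of $\mathcal G$. All of this also holds on the domain of all single-peaked and single-dipped linear orders, whether or not they have a utility representation.
\end{corollary}

This is the two-step procedure of AGV, on their domain as well as on ours. The rules $h_e$ correspond to their left-decisive sets, and the families $\mathcal L(L)$ to their left coalition systems. They derive the equivalence of (i) and (ii) from \citet{BBM10}; we give a direct argument.

Theorem~\ref{main}(b) tells us which data in (iii), with nonconstant $h_e$, define a rule. Say that a coalition wins a cut $L$ if the data prescribe an outcome in $L$ when its members rank $L$ above $\bar L$ and the other agents do the opposite. Each $T\subseteq A$ must have a point $\alpha_T\in X\cup\{\pm\infty\}$ such that $T$ wins $L$ exactly when $\alpha_T\in\{-\infty\}\cup L$, with $\alpha_\emptyset\ne-\infty$ and $\alpha_A\neq+\infty$. Moreover, $\alpha_T=b$ whenever $T\cup D$ wins the cuts straddled by $(a,b)\in\mathcal G$ and $T$ does not. The range need not be closed.

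\subsection*{Mixtures of deterministic rules}

A rule $f$ is \emph{decomposable} if one can draw a deterministic SP rule $g$ at random so that, for each profile $R$, the outcome $g(R)$ has distribution $f(R)$.

\begin{theorem}\label{mix}
\begin{itemize}
\item[(a)] If $|A|\ge2$ and $|X|\ge4$, some SP rule is not decomposable.
\item[(b)] If $X$ is finite and $f$ is SP, then $f$ is decomposable whenever $|A|\le1$, or $|X|\le3$, or $f$ is onto.
\end{itemize}
\end{theorem}

The rule of Example~\ref{ex} proves (a). Its vote on $(1,2)$ is supplied with probability sometimes by one agent and sometimes by the other, which no mixture of deterministic rules can imitate. In particular, the decomposition results of \citet{PRSS14} and \citet{PU} do not extend to all SP rules on the single-peaked domain.

\section{Concluding remarks}\label{conclusion}

Strategy-proofness on the mixed domain reduces to strategy-proofness within pairs, a monotone dependence on the peaks, and one feasibility condition. We close with the limits of this description.

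First, the equivalence between individual and group incentives is special to deterministic rules. Let $X=\{1,2,3,4\}$. With equal probabilities, let agent $i$ choose from $\{1,3\}$ or agent $j$ choose from $\{2,4\}$. Suppose that their single-peaked rankings, from best to worst, are $2,1,3,4$ and $3,4,2,1$. Truthful reports yield $\frac12\delta_1+\frac12\delta_4$. A joint misreport yields $\frac12\delta_2+\frac12\delta_3$, which both strictly prefer in the sense of stochastic dominance.

Second, AGV propose to study indifferences through single-plateaued and single-basined preferences \citep[for the former, see][]{Berga}. We cover ties across the pivot but not these larger domains, and formula \eqref{form} is false there. Let $X=\{1,2,3\}$ and consider one single-dipped agent who may also report total indifference. Choose $2$ at that report, and a best element of $\{1,3\}$ at any other. This rule is SP. Swapping $2$ with an adjacent alternative in a strict ranking never changes the outcome, so a representation \eqref{form} would have constant votes on $(1,2)$ and $(2,3)$. The probability of $2$ would then be constant, which it is not.

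Third, we have proved the positive part of Theorem~\ref{mix} only for finite $X$.

\section*{Appendix}

For a finite signed measure $\xi$ on $\Delta$, let $\pi_1\xi$ and $\pi_2\xi$ be its marginals and put $\partial\xi=\pi_1\xi-\pi_2\xi$. Then $\partial\xi(L)=\xi(\Delta_L)$ for each cut $L$.

A \emph{rectangle} is a set $J\times K\subseteq\Delta$ where $J$ and $K$ are nonempty intervals. It is \emph{plain} if some alternative lies between $J$ and $K$, or if it consists of one contiguous pair. Let $Q_p=X_{<p}\times X_{>p}$. There are countably many contiguous pairs, and the sets $Q_p$ cover all other pairs as $p$ runs through a countable dense subset of $X$. So $\Delta$ is a countable union of plain rectangles, and hence of sets $\Delta_L$.

We write $\lambda_p$ and $\rho_p$ for the block preferences with pivot $p$ that have $X_{\le p}$ and $X_{\ge p}$, respectively, as a contour interval. A profile is \emph{$S$-polarized at $L$} if the agents of $S$ rank all of $L$ above all of $\bar L$ and the other agents do the opposite. Such profiles exist for all $S$ and $L$.

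\subsection*{Proof of Proposition \ref{coal}}

Let $R^*$ be $S$-polarized at $L$, and pass from $R$ to $R^*$ one agent at a time. Consider the pairs of $\Delta_L$ at which all of $S$ strictly prefer $a$ under $R$. On these pairs, a change by a member of $S$ leaves the measure unchanged, by Definition~\ref{vote}(i) applied in both directions. A change by any other agent cannot increase it. Hence $\varphi^R\ge\varphi^{R^*}$ there. Symmetrically, $\varphi^R\le\varphi^{R^*}$ on the pairs of $\Delta_L$ at which all of $N\setminus S$ strictly prefer $b$ under $R$.

Taking $R$ to be $S$-polarized at another cut $L'$ shows that the two measures agree on $\Delta_L\cap\Delta_{L'}$. So we may define $\varphi_S=\varphi^{R^*}$ on each $\Delta_L$, and (i) and (ii) follow. Taking $R$ to be $S'$-polarized at $L$, with $S'\supseteq S$, gives $\varphi_{S'}\ge\varphi_S$. Finally, $\varphi_\emptyset=0$ by Definition~\ref{vote}(ii). \qed

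We note for later use that, if \eqref{form} holds and $R$ is $S$-polarized at $L$, then
\begin{equation}\label{polar}
f(R)(L)=\gamma_{S\cap A}(L)+\varphi_S(\Delta_L).
\end{equation}

\subsection*{Proof of Theorem \ref{main}(a)}

\subsubsection*{Sufficiency}

Let the rule $f$ satisfy \eqref{form}, and let $I$ be a nonempty contour interval of $R_i$. Let $L$ and $H$ be the sets of alternatives to the left and to the right of $I$. With the conventions $\gamma_T(\emptyset)=0$ and $\gamma_T(X)=1$,
\begin{equation}\label{interval}
f(R)(I)=\gamma_{T(R,L\cup I)}(L\cup I)-\gamma_{T(R,L)}(L)+\varphi^R(I\times H)-\varphi^R(L\times I).
\end{equation}
Suppose that $i\in A$. Her peak is in $I$, so she belongs to $T(R,L\cup I)$ and not to $T(R,L)$. She strictly prefers $a$ on $I\times H$ and $b$ on $L\times I$. Hence no misreport raises any of the four signed terms. If $i\in D$, she does not affect the first two terms, and her preferences on the two rectangles are the opposite ones. Hence no misreport lowers $f(R)(I)$.

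\subsubsection*{Necessity: one agent}

Let $f$ be SP. Fix $i$ and $R_{-i}$. Put $\sigma=1$ if $i\in A$ and $\sigma=-1$ if $i\in D$, and let $g(R_i)=\sigma f(R_i,R_{-i})$. For an interval $I$, let $v(I)$ be the maximum of $g(R_i)(I)$ over $R_i\in\RR_i$. By SP, it is attained by every report that has $I$ as a contour interval. For a rectangle $J\times K$, let $M$ be the possibly empty set of alternatives between $J$ and $K$, and define
\[
m(J,K)=v(J\cup M)+v(M\cup K)-v(M)-v(J\cup M\cup K).
\]

\begin{lemma}\label{oneagent}
There are a measure $\mu$ on $\Delta$, finite on each $\Delta_L$, and numbers $k(L)$ and $\kappa(L)\ge0$ with the following properties.
\begin{itemize}
\item[(i)] $\mu(J\times K)=m(J,K)$ for plain rectangles. If $J$ is a nonempty final segment of a cut $L$ and $K$ a nonempty initial segment of $\bar L$, then $m(J,K)=\mu(J\times K)+\kappa(L)$.
\item[(ii)] $\kappa(L)=0$ if $i\in D$, or if a contiguous pair straddles $L$.
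\item[(iii)] For each $R_i\in\RR_i$, with pivot $p$, there is a measure $\theta\le\mu$ that equals $\mu$ on $\{a\,P_i\,b\}$, vanishes on $\{b\,P_i\,a\}$, and satisfies
\[
f(R_i,R_{-i})(L)=k(L)+\theta(\Delta_L)+\kappa(L)\,\one[p\in L]\qquad\text{for each cut $L$.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1: The measure $\mu$.} Take a report with contour intervals $M$, $J\cup M$ and $J\cup M\cup K$. At this report, $g$ gives $M\cup K$ the value $v(M)+v(J\cup M\cup K)-v(J\cup M)$, which cannot exceed $v(M\cup K)$. Hence $m\ge0$. By telescoping, $m$ is additive when $J$ or $K$ is split into two intervals. It is therefore finitely additive on rectangles.

Fix $p\in X$ with $Q_p\neq\emptyset$. For intervals $J\subseteq X_{<p}$ and $K\subseteq X_{>p}$, the contour intervals of $\lambda_p$ and $\rho_p$ give
\[
m(J,X_{>p})=\big(g(\lambda_p)-g(\rho_p)\big)(J),\qquad m(X_{<p},K)=\big(g(\rho_p)-g(\lambda_p)\big)(K).
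\]
So both marginals of $m$ on $Q_p$ are finite Borel measures. Regard $m$ as a function on products of real intervals in $(-\infty,p)\times(p,\infty)$, by intersecting them with $X^2$. The marginals show that each such product is approximated in $m$ from inside by compact ones. Thus $m$ is countably additive and extends to a Borel measure. This measure is concentrated on $Q_p$ because its marginals are concentrated on $X$. The measures for different $p$ agree on overlaps. Together with the masses $m(\{a\},\{b\})$ on contiguous pairs, they define $\mu$.

\textit{Step 2: Proof of (i) and (ii).} Put $\kappa(L)=m(L,\bar L)-\mu(\Delta_L)$. If a contiguous pair straddles $L$, then $\Delta_L$ is a finite disjoint union of plain rectangles, and $\kappa(L)=0$. Otherwise $\Delta_L$ is an increasing union of plain rectangles, so $\mu(\Delta_L)$ is finite and $\kappa(L)\ge0$. For $J$ and $K$ as in (i), the rectangles $(L\setminus J)\times\bar L$ and $J\times(\bar L\setminus K)$ are plain or empty. This proves (i).

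Let $i\in D$, and suppose that $\bar L$ has no least element; the case in which $L$ has no greatest element is symmetric. Let $q$ be the lottery at a report with contour interval $L$. For each initial segment $K$ of $\bar L$ we have $v(L)=-q(L)$, $v(K)\le0$ and $-v(L\cup K)\le q(L\cup K)$. Hence $\kappa(L)\le m(L,K)\le q(K)$, which tends to zero as $K$ decreases to the empty set.

\textit{Step 3: The report $\rho_p$.} Let $\mu_p$ be the restriction of $\mu$ to $\{a\ge p\}$. We claim that
\begin{equation}\label{rho}
g(\rho_p)(L)=\sigma-v(\bar L)+\mu_p(\Delta_L)+\kappa(L)\,\one[p\in L].
\end{equation}
If $p\in\bar L$, then $\bar L$ is a contour interval of $\rho_p$ and the claim is clear. If $p\in L$, put $J=L\cap X_{\ge p}$. Then $g(\rho_p)(\bar L)=v(J\cup\bar L)-v(J)=v(\bar L)-m(J,\bar L)$, and (i) gives the claim.

\textit{Step 4: An arbitrary report.} Let $R_i$ have index $\ell$ and pivot $p$. Write $G=X_{<p}$, $H=X_{>p}$ and $e=g(R_i)-g(\rho_p)$. For an interval $I\ni p$, put $J=I\cap G$, $M=I\setminus G$ and $K=H\setminus I$. Then $g(\rho_p)(I)=v(M)+v(X_{\ge p}\cup J)-v(X_{\ge p})$, so $v(I)-g(\rho_p)(I)=\mu(J\times K)$; both sides vanish if $J$ or $K$ is empty. Therefore
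\begin{equation}\label{ineq}
e(I)\le\mu\big((I\cap G)\times(H\setminus I)\big),\ \text{ with equality if $I$ is a contour interval of $R_i$.}
\end{equation}
For $\ell(p)\le r<r'$, let now $J$ and $K$ be the parts of $\{r<\ell\le r'\}$ in $G$ and in $H$, and let $I=\{\ell\le r\}$. Apply \eqref{ineq} to the two expressions
\[
e(J)=e(I\cup J)-e(I)=e(I\cup J\cup K)-e(I\cup K).
\]
This gives
\[
\mu\big(J\times\{b\in H:\ell(b)>r'\}\big)\le e(J)\le\mu\big(J\times\{b\in H:\ell(b)>r\}\big).
\]
Divide $(r,r']$ into pieces of equal length $\varepsilon$ and add these inequalities over the pieces. We find that $e(J)$ lies between the $\mu$-measures of the pairs of $J\times H$ with $\ell(b)>\ell(a)+\varepsilon$ and of those with $\ell(b)>\ell(a)-\varepsilon$.

Let $\eta_0$ and $\tau$ be the restrictions of $\mu$ to the pairs of $Q_p$ with $\ell(a)<\ell(b)$ and with $\ell(a)=\ell(b)$. Letting $\varepsilon\to0$ gives $\pi_1\eta_0(J)\le e(J)\le\pi_1(\eta_0+\tau)(J)$. The sets $J$ form a semiring that generates the Borel sets of $G$, so these inequalities hold between measures on $G$. By the Radon--Nikodym theorem, there is a Borel function $h:G\to[0,1]$ such that $\eta=\eta_0+h(a)\tau$ satisfies $\pi_1\eta=e$ on $G$.

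For each nonempty contour interval $I$ of $R_i$, we have $\partial\eta(I)=\mu((I\cap G)\times(H\setminus I))=e(I)$. So $e-\partial\eta$ vanishes on $G$ and on all contour intervals. Taking $I=\{\ell\le\ell(b)\}$ shows that it vanishes on $X\cap[p,b]$ for each $b\ge p$. Hence $e=\partial\eta$.

It follows that \eqref{rho} holds for $g(R_i)$ with $\mu_p+\eta$ in place of $\mu_p$. This measure is at most $\mu$, equals $\mu$ where $\ell(a)<\ell(b)$, and vanishes where $\ell(a)>\ell(b)$. To obtain (iii), take $\theta=\mu_p+\eta$ if $i\in A$. If $i\in D$, take $\theta=\mu-(\mu_p+\eta)$ and use (ii).
\end{proof}

\subsubsection*{Necessity: two agents}

We now mark the agent by a superscript. The objects $m^i$, $\mu^i$, $k^i$ and $\kappa^i$ depend on $R_{-i}$, and we fix one measure $\theta^i(R)$ for each profile. A preference \emph{ranks} the rectangle $J\times K$ if it puts all of $J$ strictly above all of $K$, or all of $K$ strictly above all of $J$. We write $s=1$ in the first case and $s=0$ in the second.

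\begin{lemma}\label{swap}
Fix a rectangle $J\times K$, two agents $i\ne j$, and the reports of all other agents. Among the reports of $j$ that rank $J\times K$, the number $m^i(J,K)$ depends only on $s$. Denoting it by $m^i_s$, we have $m^i_1-m^i_0=m^j_1-m^j_0$.
\end{lemma}

\begin{proof}
Let $W=J\cup M\cup K$. Choose two block preferences of $i$ with contour intervals $M$ and $W$ that agree inside $M$ and outside $W$. Let one have $J\cup M$, and the other $M\cup K$, as a contour interval. Call $R_i^+$ the one that prefers $J$ to $K$, and $R_i^-$ the other. For any $R_j$, the signed measure
\[
d=f(R_i^+,R_j)-f(R_i^-,R_j)
\]
vanishes on the common contour intervals of $R_i^+$ and $R_i^-$. Hence it vanishes on all Borel subsets of $X\setminus(J\cup K)$. By the definition of $m^i$, we also have $d(J)=-d(K)=m^i(J,K)$.

Suppose that the index of $R_j$ is smaller on all of $J$ than on all of $K$. Then $R_j$ has a contour interval $I$ that contains $J$ and misses $K$, and $m^i(J,K)=d(I)$. By SP for agent $j$, the number $d(I)$ is the same for all her reports with contour interval $I$. One of these reports also has $J$ as a contour interval. By the same argument, $m^i(J,K)$ takes a single value on all reports with contour interval $J$. This proves the first claim for one value of $s$, and the other value is symmetric.

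Finally, define $R_j^\pm$ in the same way as $R_i^\pm$. Both $m^i_1-m^i_0$ and $m^j_1-m^j_0$ equal the value at $J$ of
\[
f(R_i^+,R_j^+)-f(R_i^-,R_j^+)-f(R_i^+,R_j^-)+f(R_i^-,R_j^-).\qedhere
\]
\end{proof}

The \emph{tie set} of a preference with index $\ell$ and pivot $p$ is $\{(a,b)\in\Delta:\ell(a)=\ell(b)\}$. It lies in $Q_p$. Its pairs are nested: if $(a,b)$ and $(a',b')$ are distinct elements, then $a<a'<b'<b$ or $a'<a<b<b'$. The next lemma shows that probability cannot circulate along two tie sets.

\begin{lemma}\label{nested}
Let $E_1$ and $E_2$ be tie sets, and let $\xi$ be a finite signed measure concentrated on $E_1\cup E_2$. If $\partial\xi=0$, then $\xi=0$.
\end{lemma}

\begin{proof}
Let $\xi_1$ be the restriction of $\xi$ to $E_1$, and let $\xi_2=\xi_1-\xi$. Then $\partial\xi_1=\partial\xi_2$. Each projection is injective on $E_t$, and the two projections have disjoint images. So the total variation $\nu$ of $\partial\xi_t$ equals $\pi_1|\xi_t|+\pi_2|\xi_t|$ for $t=1,2$. Both $|\xi_t|$ therefore have mass $w=\nu(X)/2$.

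In $E_t$, all left elements precede all right elements. Hence $|\xi_t|(a\le x)=\min\{\nu(X_{\le x}),w\}$ and $|\xi_t|(b\ge y)=\min\{\nu(X_{\ge y}),w\}$. As the pairs are nested, one of the sets $\{a\le x\}$ and $\{b\ge y\}$ contains the other within $E_t$. Thus
\[
|\xi_t|(a\le x,\ b\ge y)=\min\{\nu(X_{\le x}),\,\nu(X_{\ge y}),\,w\}\qquad\text{for all $x,y$.}
\]
So $|\xi_1|=|\xi_2|$. These measures are concentrated on disjoint sets, so both are zero.
\end{proof}

Fix $i\neq j$, the reports of the other agents, arbitrary reports $R_i,R_j$, and strict reports $R_i^0,R_j^0$. For any quantity $Z$ that depends on the reports of $i$ and $j$, let
\[
\Box Z=Z(R_i,R_j)-Z(R_i^0,R_j)-Z(R_i,R_j^0)+Z(R_i^0,R_j^0).
\]

\begin{lemma}\label{commute}
$\Box\theta^i=\Box\theta^j$ on each $\Delta_L$.
\end{lemma}

\begin{proof}
Let $\xi=\Box\theta^i-\Box\theta^j$. Suppose that all four preferences rank $J\times K$, with values $s_i,s_i^0,s_j,s_j^0$. View $s_i$ also as a function of the report of $i$, and likewise for $j$. By Lemma~\ref{swap},
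\begin{equation}\label{box}
\Box\big(s_i\,m^i(J,K)\big)=(s_i-s_i^0)(s_j-s_j^0)(m^i_1-m^i_0)=\Box\big(s_j\,m^j(J,K)\big).
\end{equation}
If the rectangle is plain, then $\theta^i(J\times K)=s_i\,m^i(J,K)$, and likewise for $j$. So $\xi$ vanishes on this rectangle and on its subrectangles, and hence on its Borel subsets.

For any index $\ell$, the set $\{\ell(a)<\ell(b)\}$ is the union, over rational $r$, of the products of $\{\ell<r\}$ with the set of alternatives to its right. The set $\{\ell(a)>\ell(b)\}$ has a symmetric description. So the pairs outside the tie sets of $R_i$ and $R_j$ are covered by countably many plain rectangles that all four preferences rank. Hence $\xi$ is concentrated on these two tie sets. In particular, it is finite.

Fix a cut $L$. Let $J$ consist of the points of $L$ that are weakly to the right of each of the four pivots that lies in $L$. Let $K$ consist of the points of $\bar L$ that are weakly to the left of each pivot in $\bar L$. All four indices are strictly monotone on $J\cup K$. So all four preferences rank $J\times K$, and $\xi(J\times K)=0$. For a single-peaked agent, $s=1$ exactly when her peak is in $L$, and for a single-dipped agent $\kappa=0$. Lemma~\ref{oneagent} therefore gives, at each of the four profiles,
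\[
f(\cdot)(L)=k^i(L)+\theta^i\big(\Delta_L\setminus(J\times K)\big)+s_i\,m^i(J,K),
\]
and the same equation with $j$ in place of $i$. Apply $\Box$ to both equations. We have $\Box k^i=\Box k^j=0$, so \eqref{box} yields $\xi(\Delta_L\setminus(J\times K))=0$. Thus $\partial\xi(L)=\xi(\Delta_L)=0$ for each cut. Also $\partial\xi(X)=0$, so $\partial\xi=0$, and Lemma~\ref{nested} gives $\xi=0$.
\end{proof}

\subsubsection*{Necessity: construction of the voting system}

Fix a profile $R^0$ of block preferences. Given $R$, pass from $R^0$ to $R$ one agent at a time, and at the step of agent $i$ record the change in $\theta^i$. Let $\tilde\varphi^R$ be the sum of these changes, which is a finite signed measure on each $\Delta_L$. By Lemma~\ref{commute}, exchanging two consecutive steps does not alter the sum. So the order of the agents is irrelevant. Letting $i$ move last, we obtain
\begin{equation}\label{exact}
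\tilde\varphi^R-\tilde\varphi^{R'}=\theta^i(R)-\theta^i(R')\qquad\text{whenever $R'=(R_i',R_{-i})$.}
\end{equation}
By Lemma~\ref{oneagent}(iii), $\tilde\varphi$ satisfies Definition~\ref{vote}(i). The proof of inequalities (i) and (ii) in Proposition~\ref{coal} used nothing else. It yields a signed measure $\tilde\varphi_\emptyset$ on each $\Delta_L$ such that $\tilde\varphi^R\ge\tilde\varphi_\emptyset$, with equality where all agents strictly prefer $b$. Thus $\varphi^R=\tilde\varphi^R-\tilde\varphi_\emptyset$ is a pairwise vote, and it also satisfies \eqref{exact}.

Now consider $f(R)(L)-\varphi^R(\Delta_L)$. By \eqref{exact} and Lemma~\ref{oneagent}, a change in the report of agent $i$ leaves this number unchanged unless $i\in A$ and her peak crosses $L$. If her peak enters $L$, the number rises by $\kappa^i(L)\ge0$. So it has the form $\gamma_{T(R,L)}(L)$, with $\gamma_T(L)$ nondecreasing in $T$. This is \eqref{form}. \qed

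\subsection*{Proof of Theorem \ref{main}(b)}

Write $\psi_T=\varphi_{T\cup D}-\varphi_T$ and $B_T(L)=\gamma_T(L)+\varphi_T(\Delta_L)$.

\subsubsection*{Necessity}

Suppose that \eqref{form} defines a rule $f$, and fix $T\subseteq A$. For $x<y$ in $X$, let the agents of $T\cup D$ report $\lambda_x$ and those of $A\setminus T$ report $\rho_y$. This profile is $T$-polarized at every cut that $(x,y)$ straddles. By \eqref{polar}, its lottery agrees with $B_T$ on these cuts. Hence $B_T$ is nondecreasing with values in $[0,1]$, and the restrictions of these lotteries to the intervals $X\cap(x,y)$ agree on overlaps. They define a measure on $X$ minus its extreme points. Add the mass $\inf_L B_T(L)$ at $\min X$, or at $-\infty$ if there is no minimum. Add the mass $1-\sup_L B_T(L)$ at $\max X$, or at $+\infty$ if there is no maximum. The result is a probability measure $\beta_T$ that satisfies (F1).

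For any fixed $R$ we have $B_\emptyset(L)\le f(R)(L)$ for all $L$, so $\beta_\emptyset(\{-\infty\})=0$. If all agents report $\lambda_x$, the lottery agrees with $B_A$ on all cuts that contain $x$, so $\beta_A(\{+\infty\})=0$. This is (F3).

Let $I$ be a nonempty interval such that the sets $L$ and $H$ to its left and right are nonempty. Let the agents of $T$ have contour intervals $L$ and $L\cup I$, those of $A\setminus T$ have $H$ and $I\cup H$, and those of $D$ have $I$. At this profile $R$, Proposition~\ref{coal} gives $\varphi^R=\varphi_T$ on $I\times H$ and $\varphi^R=\varphi_{T\cup D}$ on $L\times I$. By \eqref{interval},
\[
0\le f(R)(I)=\beta_T(I)-\psi_T(L\times I).
\]
Apply this inequality to the pieces into which a dyadic grid divides $I$, add, and refine the grid. In the limit, $\beta_T(I)\ge\psi_T(\{b\in I\})$. This gives (F2) for all Borel sets that avoid the extreme points of $X$. No pair has $b=\min X$. If $y=\max X$ exists, then by \eqref{polar} its probability at a profile that is $(T\cup D)$-polarized at $X_{<y}$ is $\beta_T(\{y\})-\psi_T(\{b=y\})$. This completes (F2).

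\subsubsection*{Sufficiency}

Let the system be feasible and fix $R$. Let $F(L)$ be the right-hand side of \eqref{form}, and put $F(\emptyset)=0$ and $F(X)=1$. Divide $X$ into finitely many pieces: the singletons formed by the peaks, and the maximal intervals that contain no peak. Consider a piece $I$. Let $T$ be the set of agents of $A$ with peaks strictly to the left of $I$, and let $\zeta$ be the restriction of $\varphi^R-\varphi_T$ to the pairs with an element in $I$.

If $a\in I$, all agents of $T$ strictly prefer $a$ to $b$. If $b\in I$, all agents of $A\setminus T$ strictly prefer $b$ to $a$. By Proposition~\ref{coal}, $\zeta\ge0$ on $\{a\in I\}$ and $\zeta\le\psi_T$ on $\{b\in I\}$. The signed measure $\zeta$ is finite: $\psi_T$ is finite by (F2), and a pair with only one element in $I$ straddles one of two fixed cuts. By (F2) again, the restriction $q_I$ of $\beta_T+\pi_1\zeta-\pi_2\zeta$ to $I$ is a nonnegative measure.

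For $L$ a cut, $\emptyset$ or $X$, put
\[
F_T(L)=\beta_T(\{-\infty\}\cup L)+(\varphi^R-\varphi_T)(\Delta_L).
\]
Then $F_T(L')-F_T(L)=q_I(L'\setminus L)$ whenever $L\subsetneq L'$ and $L'\setminus L\subseteq I$. If $I$ contains no peak, then $F=F_T$ at all such $L$ and $L'$, by (F1) for cuts and by (F3) for $\emptyset$ and $X$. If $I=\{p\}$ is a peak, then $F(X_{<p})=F_T(X_{<p})$ for the same reasons. Moreover, $F(X_{\le p})\ge F_T(X_{\le p})$, because $\gamma$ is nondecreasing in $T$ or because $F(X)=1$. So the jump of $F$ at $p$ is at least $q_I(\{p\})\ge0$.

The measures $q_I$ on the pieces without peaks, together with these jumps, form a nonnegative measure on $X$ that agrees with $F$ on all cuts and on $X$. It is the required lottery. \qed

\subsection*{Proof of Corollary \ref{finite}}

Let $f$ be SP. Every cut is straddled by a contiguous pair, so $\kappa^i=0$ by Lemma~\ref{oneagent}(ii), and the numbers $\gamma_T(L)$ constructed above do not depend on $T$. Let $c$ be the lottery chosen when all agents always prefer larger alternatives. Then $\gamma_T(L)=c(L)$, and \eqref{form} becomes \eqref{finform}. Let the agents of $T$ have their peaks at $\min X$, those of $A\setminus T$ their peaks at $\max X$, and those of $D$ their dips at $x$. The probability of $x$ is then the difference between the two sides of \eqref{finfeas}, so this inequality holds.

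Conversely, given \eqref{finfeas}, put $\gamma_T(L)=c(L)$ and $\beta_T=c+\partial\varphi_T$. Then \eqref{finfeas} is (F2), and it implies that $\beta_T$ is a lottery on $X$. So the system is feasible, and Theorem~\ref{main} applies. \qed

\subsection*{Proof of Corollary \ref{onto}}

Taking $S=\emptyset$ and $S=N$ in \eqref{polar} shows that
\begin{equation}\label{bounds}
0\le\gamma_T(L)\le1-\varphi_N(\Delta_L)\qquad\text{for all $T$ and $L$.}
\end{equation}
Let $Q_x\neq\emptyset$ and $f(R)=\delta_x$. By \eqref{form} and \eqref{bounds}, $\varphi^R$ vanishes on the pairs that straddle $X_{<x}$. Since $\varphi^R\le\varphi_N$, it also equals $\varphi_N$ on the pairs that straddle $X_{\le x}$. The pairs of $Q_x$ straddle both cuts, so $\varphi_N(Q_x)=0$. Countably many sets $Q_x$ cover all pairs that are not contiguous. \qed

\subsection*{Proof of Corollary \ref{det}}

\textit{(i) implies (iii).} For a deterministic rule, $v$ and $m$ take integer values. The Borel subsets of $Q_p$ with integer $\mu$-measure form a Dynkin system, so $\mu$ takes integer values. In Step 4 of Lemma~\ref{oneagent}, the measure $h(a)\tau$ lives on a set where the first projection is injective, and its first marginal is $e-\pi_1\eta_0$ on $G$. So it takes integer values too, and so do all $\theta^i(R)$ and $\varphi^R$. These measures are therefore sums of unit point masses.

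Let $\mathcal G$ be the set of atoms of $\varphi_N$. By \eqref{bounds}, a cut is straddled by at most one of them, this atom has mass one, and $\gamma_T(L)=0$ at such a cut. For $e=(a,b)\in\mathcal G$, put $h_e(R)=a$ if $\varphi^R(\{e\})=1$, and $h_e(R)=b$ otherwise. This rule is SP by Definition~\ref{vote}(i). At the remaining cuts put $\mathcal L(L)=\{T:\gamma_T(L)=1\}$. Then \eqref{form} gives (iii).

\textit{(iii) implies (ii).} We use the following consequence of SP for $h_e$. If $h_e$ selects $a$, it still does so after a change of report by an agent whose old report strictly prefers $b$ or whose new report strictly prefers $a$.

Let $f(R)=x<y=f(R')$, and suppose that each agent of $A$ who changes her report strictly prefers $y$ to $x$ at $R$. We claim that $(x,y)\in\mathcal G$. Let $L=X_{\le x}$. The agents of $A$ who change have their peaks outside $L$ at $R$, so $T(R,L)\subseteq T(R',L)$. Since $f(R)\in L$ and $f(R')\notin L$, some $e=(a,b)\in\mathcal G$ must straddle $L$. By (iii), no outcome lies strictly between $a$ and $b$. Hence $a=x$ and $b\le y$.

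Suppose that $b<y$. Let $R''$ agree with $R'$ on $A$ and give every agent of $D$ her dip at $b$. The agents of $A$ who change strictly prefer $b$ to $x$ at $R$, and the agents of $D$ strictly prefer $x$ to $b$ at $R''$. So $h_e(R'')=x$, and $f(R'')\in L\subset X_{\le b}$. If no pair of $\mathcal G$ straddles $X_{\le b}$, the agents of $D$ have no influence at this cut. If one does, it has the form $(b,b')$, and all agents of $D$ strictly prefer $b'$ at $R''$. In both cases $f(R')\in X_{\le b}$, a contradiction. This proves the claim.

If all agents who change their reports strictly prefer $y$ to $x$, then $e=(x,y)$ and $h_e(R)=x$ force $h_e(R')=x$, a contradiction. Manipulations towards the left are symmetric. So $f$ is GSP, and (ii) obviously implies (i).

If the reports of $A$ are fixed, the claim shows that any two distinct outcomes form a pair of $\mathcal G$. Three outcomes would give two pairs that straddle the same cut, so there are at most two.

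\textit{Linear orders without a utility representation.} The implications from (iii) did not use a representation. Let $f$ be deterministic and SP on the domain of all single-peaked and single-dipped linear orders. Its restriction to block preferences satisfies (iii). There, by Proposition~\ref{coal}, $h_e$ is a monotone function of the set of agents who prefer $a$ to $b$, so it extends to an SP rule on all profiles.

Fix a profile $R$ and a cut $L$. Let $Z$ consist of $f(R)$ and of the elements of the pair of $\mathcal G$ that straddles $L$, if there is one. Replace each $R_i$ by a block preference with the same pivot and the same weak and strict upper contour sets at each point of $Z$. This is possible because only a finite chain of intervals is prescribed. By SP, no replacement changes the outcome. No replacement changes $T(R,L)$ or $h_e(R)$ either. So (iii) holds at $R$. \qed

\subsection*{Proof of Theorem \ref{mix}}

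\textit{Part (a).} Label four alternatives $1<2<3<4$ and take $i,j\in A$. The formula of Example~\ref{ex} defines a rule $f$ on $X$, which is SP by Theorem~\ref{main}(a). Let $u$, $d$ and $w$ be single-peaked preferences that order these alternatives as $4,3,2,1$, as $1,2,3,4$, and as $3,4,2,1$. Fix the other reports, and list the report of $i$ first. Then
\begin{gather*}
f(u,u)=f(u,w)=\tfrac12\delta_3+\tfrac12\delta_4,\qquad f(d,d)=\tfrac12\delta_1+\tfrac12\delta_2,\\
f(d,u)=\tfrac12\delta_1+\tfrac12\delta_4,\qquad f(u,d)=\tfrac12\delta_1+\tfrac12\delta_3 .
\end{gather*}
Suppose that $f$ is decomposed by a random deterministic SP rule $g$. The following statements hold almost surely.

The event $E=\{g(d,d)=2\}$ has probability $1/2$. On $E$, neither agent can obtain $1$ by deviating from $(d,d)$, so $g(d,u)=4$ and $g(u,d)=3$. The first equality and SP for $i$ give $g(u,u)=4$ on $E$. Since $g(u,u)=4$ has probability $1/2$, we have $g(u,u)=3$ outside $E$. Thus, when $i$ reports $u$, agent $j$ can always obtain $3$: by reporting $d$ on $E$, and $u$ outside $E$. So $g(u,w)=3$, which contradicts $f(u,w)(\{3\})=1/2$.

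\textit{Part (b).} Write $f$ as in Corollary~\ref{finite}. To each pair $(a,b)$ attach its own copy of the real interval $(0,\varphi_N(a,b)]$. For a point $z$ of this copy, put $h_z(R)=\one[\varphi^R(a,b)\ge z]$ and $h_z(S)=\one[\varphi_S(a,b)\ge z]$. Then $h_z$ is a pairwise vote on the single pair $(a,b)$, and its integral over $z$ is $\varphi^R(a,b)$. To each alternative $x$ attach a copy of $(0,c(x)]$, with $h_z\equiv1$.

Let $\mathrm{In}(x)$ be the union of the copies attached to $x$ and to the pairs $(x,b)$. Let $\mathrm{Out}(x)$ be the union of the copies attached to the pairs $(a,x)$. Define
\[
\mathcal U(z)=\{T\subseteq A:h_z(T)=1\}\ \text{ on }\mathrm{In}(x),\qquad
\mathcal V(z)=\{T\subseteq A:h_z(T\cup D)=1\}\ \text{ on }\mathrm{Out}(x).
\]
These families are closed under supersets, and each $\mathcal V(z)$ contains $A$. Inequality \eqref{finfeas} says that, for each $T$, the set $\{z:T\in\mathcal U(z)\}$ is at least as long as $\{z:T\in\mathcal V(z)\}$.

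We claim that there is a length-preserving injection $\iota_x:\mathrm{Out}(x)\to\mathrm{In}(x)$ with $\mathcal V(z)\subseteq\mathcal U(\iota_x(z))$ for all $z$. For $x=\min X$ there is nothing to map. For $x=\max X$ all $\mathcal U(z)$ equal $2^A$, and the case $T=A$ provides enough room. For any other $x$, the families $\mathcal U(z)$ are totally ordered by inclusion, and so are the families $\mathcal V(z)$. If $|A|\le1$, this is because they are closed under supersets. If $|X|\le3$, or if $f$ is onto (Corollary~\ref{onto}), it is because at most one pair on each side of $x$ carries mass. Lay out both sets on a half-line in decreasing order of their families, and match equal positions. For each $T$, the points whose family contains $T$ form initial segments, and the segment in $\mathrm{In}(x)$ is at least as long. This proves the claim.

The copies attached to the alternatives have total length one. Draw $z_0$ uniformly from them, and let $x_0$ be its alternative. If $z_t=\iota_{x_t}(z)$ for a point $z$ attached to a pair $(a,x_t)$, put $z_{t+1}=z$ and $x_{t+1}=a$; note that $z_{t+1}\in\mathrm{In}(x_{t+1})$. Otherwise stop. This gives $x_0>\dots>x_r$, and we define
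\[
g(R)=\delta_{x_0}+\sum_{t=1}^{r}h_{z_t}(R)\,(\delta_{x_t}-\delta_{x_{t-1}}).
\]
The inclusions $\mathcal V(z_{t+1})\subseteq\mathcal U(z_t)$ give \eqref{finfeas} for $g$. So $g$ is an SP rule by Corollary~\ref{finite}, and it is deterministic because its probabilities are integers. By applying the maps $\iota_x$ repeatedly, we see that each point attached to a pair occurs in the sequence of exactly one $z_0$. As these maps preserve length, the expectation of $g(R)$ is the right-hand side of \eqref{finform}. \qed

\end{document}
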